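\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assu}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\caN}{\mathcal N}
\newcommand{\caG}{\mathcal G}
\newcommand{\wB}{\widetilde B}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bd}{\mathbf d}
\newcommand{\bp}{\mathbf p}
\newcommand{\Gr}{\mathsf G}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
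\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Local laws for multiplication of indefinite random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H=AUBU^*$, where $A$ and $B$ are deterministic $N\times N$ Hermitian matrices and $U$ is Haar unitary or orthogonal. If neither factor is definite, $H$ is in general not similar to a Hermitian matrix, and its spectrum has a real and a non-real part. We determine the real part. The number of exactly real eigenvalues in an interval is $N$ times the total variation of an explicit function, defined by free additive convolution, up to an error $O(\sqrt N\log^{3/2}N)$. A local form of this law holds down to the optimal scale. The only hypothesis is a polynomial bound on the norms of $A$, $B$ and their inverses. Near bulk points of definite type we prove that all eigenvalues are real, that the counting error is $O(\log^2N)$, and, under standard regularity assumptions, that the local statistics are those of the GUE or GOE. In the unitary case we also show that the non-real eigenvalues do not accumulate on the real axis.
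\end{abstract}

\noindent\textit{AMS Subject Classification (2020)}: 60B20, 46L54, 15A22, 15B57

\section{Introduction}

Products of two Hermitian matrices appear whenever two quadratic forms are compared. In high dimensional statistics the forms are covariances, so they are positive and the product has real spectrum. In stability problems and in $PT$-symmetric quantum mechanics both forms can be indefinite \cite{GLR,FR}. The basic question is then how many eigenvalues remain real, and where they lie. The natural model for two forms in generic position is
\begin{equation}\label{eq:H}
H=AUBU^*,
\end{equation}
with $A,B$ Hermitian and $U$ Haar distributed on $U(N)$ or $O(N)$.

If one factor is positive, the empirical spectral distribution (ESD) of $H$ is described by free multiplicative convolution \cite{Voi}. This paper treats factors of arbitrary signature. We review earlier work in Section \ref{sec:earlier} and describe the new results in Section \ref{sec:overview}.

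\subsection{Local laws for sums and products of random matrices}\label{sec:earlier}

For the sum $A+UBU^*$, Bao, Erd\H os and Schnelli proved optimal local laws in the regular bulk \cite{BES1,BES2} and at regular edges \cite{BES3}. Che and Landon \cite{CL} proved bulk universality. Ding and Ji \cite{DJ} obtained optimal local laws, rigidity and delocalization for \eqref{eq:H} when both factors are positive and have regular limiting densities. Their proof uses the Hermitian matrices $A^{1/2}UBU^*A^{1/2}$ and $B^{1/2}U^*AUB^{1/2}$. At the end of their Section 2.3 they raise the problem of dropping positivity for one factor.

When both factors are indefinite, neither of these Hermitian matrices exists. The earlier results that we know of concern Gaussian factors. Feinberg and Riser \cite{FR} studied a GUE matrix multiplied by a fixed indefinite matrix, using diagrams and simulations. They predicted that a positive fraction of the eigenvalues can be real, and computed their density. For a pencil of two independent Gaussian matrices, the results of Lerario and Lundberg \cite{LL} show that the mean number of real eigenvalues has order $\sqrt N$.

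Convergence of the ESD to a Brown measure, proved for polynomials in GUE matrices in \cite{CKMYZ}, does not count real eigenvalues. A local law for smooth test functions does not count them either, because it cannot distinguish two real eigenvalues from a conjugate pair at exponentially small distance.

\subsection{From definite to indefinite factors: an overview of our results}\label{sec:overview}

A real number $x$ is an eigenvalue of $H$ exactly when the Hermitian matrix $L(x)=xA^{-1}-UBU^*$ is singular. The fraction of negative eigenvalues of $L(x)$ has a free counterpart $\xi(x)$. Its increments count the real eigenvalues of $H$ with signs, according to the direction in which an eigenvalue of $L(x)$ crosses zero. For positive $A$ all signs agree. In general they cancel, and the signed count gives only a lower bound.

Our first result, Theorem \ref{thm:main}, says that there is almost no cancellation on small scales: the real eigenvalues follow the total variation measure $|\mathrm d\xi|$. It holds for every pair $A,B$ with polynomially bounded norms and inverses. No limiting measures, densities or stability bounds are assumed. Theorem \ref{thm:nonreal} shows, for unitary $U$, that the remaining eigenvalues have bounded angular density.

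Our second result, Theorem \ref{thm:def}, concerns bulk points where the crossing velocity does not vanish. Near such a point the spectrum of $H$ is real, and its eigenvalues can be matched one by one with those of a Hermitian sum. This gives sine process universality for the non-normal matrix $H$.

The proof works with determinants. We compare $\log|\det L(z)|$ with a convex function $\Phi$ of $\log|z|$ alone. The function $\Phi$ is an upper bound in the whole plane, and we prove that it is attained wherever crossings of opposite signs meet. Jensen's formula then shows that such places carry few eigenvalues.

Several ingredients are borrowed. The signs are the classical sign characteristic of Krein's theory \cite{GLR}. The upper bound combines skew Howe duality \cite{Howe} with an estimate from quantum spectrum estimation \cite{KW}. The convexity is of Kempf--Ness type \cite{KN}. Organizing a Gaussian integral by a $2\times2$ Gram matrix is in the spirit of Sch\"afer and Wegner \cite{SW}. A variational formula over positive matrices for the determinant of a different model appears in \cite{Kar}.

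Section \ref{sec:results} states the results and Section \ref{sec:structure} sets up the proof. Section \ref{sec:kernel} contains the key estimate on approximate kernel vectors. Sections \ref{sec:count} and \ref{sec:def} prove the theorems. The appendices prove three auxiliary estimates.

\medskip
\noindent{\bf Conventions.} We put $(\F,\theta)=(\C,1)$ if $U$ is unitary and $(\F,\theta)=(\R,1/2)$ if $U$ is orthogonal. Eigenvalues are counted with algebraic multiplicity, and $\mu_W$ is the ESD of $W$. A statement holds \emph{with high probability} (w.h.p.) if, for every $\gamma>0$, its constants can be chosen so that it has probability at least $1-N^{-\gamma}$ for large $N$. These constants, written $C,K_1,K_2,\dots$, and the threshold for $N$ depend only on $\gamma$ and on the parameter $K$ in the hypotheses. In Theorem \ref{thm:def} and Section \ref{sec:def} they may also depend on the point and on the sequence of matrices.

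\section{Main results}\label{sec:results}

\subsection{Notations and assumptions}

By invariance of the Haar measure we take $A=\diag(a_1,\dots,a_N)$ and $B=\diag(b_1,\dots,b_N)$ real diagonal. We write $\wB=UBU^*$, and $\caN(I)$ for the number of eigenvalues of $H$ in a set $I\subset\R$.

\begin{assu}\label{assu:main}
For some $K\ge1$ we have $N^{-K}\le|a_k|,|b_l|\le N^K$ for all $k,l$.
\end{assu}

\begin{defn}\label{def:nu}
Let $\mu_\alpha,\mu_\beta$ be probability measures on $\R$ with $\mu_\alpha(\{0\})=0$. For real $x\neq0$, let $\mu^x$ be the free additive convolution of the laws of $x/a$ and $-b$, where $a\sim\mu_\alpha$ and $b\sim\mu_\beta$. The \emph{free spectral flow} and its variation measure on $\R\setminus\{0\}$ are
\[
\xi_{\alpha\beta}(x)=\mu^x((-\infty,0)),\qquad \nu_{\alpha\beta}=|\mathrm d\xi_{\alpha\beta}|.
\]
For the pair $(\mu_A,\mu_B)$ we write $\xi_{AB}$ and $\nu_{AB}$.
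\end{defn}

Call $x$ \emph{resonant} if it is the product of an atom of $\mu_\alpha$ and an atom of $\mu_\beta$. Free additive convolution is weakly continuous \cite{BV93}, and its atoms are sums of atoms \cite{BV98}. Hence $\xi_{\alpha\beta}$ is continuous at non-resonant points. Its variation is always computed along such points. We show in Section \ref{sec:count} that the total variation is at most $1$.

\subsection{Local laws for the real eigenvalues}

For $I=[x,y]$ put $I_\pm=[x\mp N^{-K}|x|,\ y\pm N^{-K}|y|]$. Since $K$ may be increased, these shifts can be smaller than any given power of $N$.

\begin{thm}\label{thm:main}
Suppose Assumption \ref{assu:main} holds. There is a deterministic measure $\chi$ on $\R$ of mass at most $1$, defined in \eqref{eq:chi}, such that w.h.p.
\begin{equation}\label{eq:main}
N\nu_{AB}(I_-)-\mathcal E\le\caN(I)\le N\nu_{AB}(I_+)+\mathcal E
\end{equation}
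holds simultaneously in the following cases.
\begin{itemize}
\item[(i)] $I$ is any compact interval, and $\mathcal E=C\sqrt N\log^{3/2}N$.
\item[(ii)] $I=[x,y]\subset(0,\infty)$ with $\log(y/x)\le\delta$ for some $\delta\in[N^{-1},1]$, and
\[
\mathcal E=6N\delta\,\chi\big([\log x-13\delta,\log x+13\delta]\big)+C\log^2N.
\]
\end{itemize}
The analogue of (ii) on $(-\infty,0)$ follows by replacing $A$ with $-A$.
\end{thm}

\begin{rem}
Part (ii) is a local law on the optimal scale. The error is $o(N\delta)$ as soon as $\delta\gg N^{-1}\log^2N$ and the $\chi$-mass of the window tends to zero. By Markov's inequality, the error is $O(N\delta^{3/2}+\log^2N)$ for all $\log x$ outside a set of Lebesgue measure $O(\delta^{1/2})$.
\end{rem}

\begin{cor}\label{cor:limit}
Suppose Assumption \ref{assu:main} holds, and $\mu_A\to\mu_\alpha$, $\mu_B\to\mu_\beta$ weakly, with $\mu_\alpha(\{0\})=0$. Then almost surely $N^{-1}\caN\to\nu_{\alpha\beta}$ vaguely on $\R\setminus\{0\}$.
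\end{cor}

\begin{thm}\label{thm:nonreal}
Suppose Assumption \ref{assu:main} holds and $U$ is Haar unitary. Then w.h.p., for all $\phi\ge0$, every sector of angle $\phi$ with vertex $0$ contains at most $C(N\phi+\sqrt N\log N)$ non-real eigenvalues of $H$.
\end{thm}

Thus, in the unitary case of Corollary \ref{cor:limit}, all the mass that a limit of the ESD puts on $\R\setminus\{0\}$ comes from exactly real eigenvalues.

\subsection{Rigidity and universality at points of definite type}

\begin{assu}\label{assu:lim}
We have $\|A^{-1}\|,\|B\|\le K$, and $\mu_A\to\mu_\alpha$, $\mu_B\to\mu_\beta$ weakly. Neither limit is a point mass, and one of them has at least three points in its support.
\end{assu}

The two subordination functions of $\mu^x$ extend continuously to the real line \cite{Bel}. We call $x\ne0$ a \emph{bulk point} if their values at $0$ lie in the open upper half-plane. Denote these values by $\omega_1$ and $-\omega_2$. The subordination equations then read
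\begin{equation}\label{eq:sub}
\int\frac{\mathrm d\mu_\alpha(a)}{x/a-\omega_1}=\frac1{\omega_2-\omega_1}=-\int\frac{\mathrm d\mu_\beta(b)}{b-\omega_2},\qquad \im\omega_1>0>\im\omega_2 .
\end{equation}
Near $0$, the measure $\mu^x$ has a continuous density, whose value at $0$ is $\rho=\pi^{-1}\im(\omega_2-\omega_1)^{-1}>0$. With $y_j=|\im\omega_j|$, put
\begin{equation}\label{eq:v}
v=\frac{y_2\omega_1+y_1\omega_2}{y_1+y_2}\in\R,\qquad
\kappa=\frac{\rho|v|}{|x|}=\frac1{\pi|x|}\Big|\im\frac{\omega_1}{\omega_2-\omega_1}\Big|.
\end{equation}
The bulk point is of \emph{definite type} if $v\neq0$.

\begin{thm}\label{thm:def}
Suppose Assumption \ref{assu:lim} holds and $x_0$ is a bulk point of definite type. Then there is $\delta>0$ with the following properties.
\begin{itemize}
\item[(i)] W.h.p., all eigenvalues of $H$ in the disc $|z-x_0|\le\delta$ are real.
\item[(ii)] Let $x<y$ lie in this disc, with $|x/a_k-b_l|,|y/a_k-b_l|\ge N^{-K}$ for all $k,l$. Then w.h.p.
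\[
\Big|\caN([x,y])-N|\xi_{AB}(y)-\xi_{AB}(x)|\Big|\le C\log^2N .
\]
\item[(iii)] The eigenvalues $z_i$ of $H$ and $\lambda_i$ of $x_0A^{-1}-\wB$ can be labelled so that, for every fixed $T$,
\[
z_i-x_0=-(1+o(1))\frac{x_0}{v}\lambda_i\qquad\text{whenever }\min(|\lambda_i|,|z_i-x_0|)\le T/N .
\]
The $o(1)$ tends to zero in probability, uniformly in $i$.
\item[(iv)] The measure $\nu_{\alpha\beta}$ has derivative $\kappa$ at $x_0$.
\end{itemize}
\end{thm}

To deduce universality we quote \cite[Theorem 2.1]{CL}. Let $X,Y$ be bounded real diagonal matrices whose ESDs converge to $\mu_1,\mu_2$. Assume, for some $c>0$:
\begin{itemize}
\item[(a)] $\mu_2$ has a continuous density, and $\mu_2([t-h,t+h])\ge h^{2-c}$ for $t$ in its support and all small $h$;
\item[(b)] $\mu_1$ or $\mu_2$ has a bounded Stieltjes transform;
\item[(c)] for each $\epsilon>0$ and large $N$, the eigenvalues of $Y$ are within $N^{-1+\epsilon}$ of the quantiles of $\mu_2$;
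\item[(d)] the Stieltjes transforms of $\mu_X$ and $\mu_1$ differ by at most $N^{-c}$ on $\{\im z\ge N^{-c}\}$.
\end{itemize}
Then, at each energy in an open interval where $\mu_1\boxplus\mu_2$ has positive density, the rescaled correlation functions of $X+UYU^*$ have the GUE or GOE bulk limit. This implies convergence in law of the point process. Since the limit is invariant under reflection, Theorem \ref{thm:def}(iii) gives the following.

\begin{cor}\label{cor:sine}
In the setting of Theorem \ref{thm:def}, suppose that $x_0A^{-1}$ and $-B$, in some order, satisfy (a)--(d). Then $\sum_i\delta_{N\kappa(z_i-x_0)}$ converges in law to the bulk process of unit density of the GUE if $U$ is unitary, and of the GOE if $U$ is orthogonal.
\end{cor}

\subsection{Examples}

First, let $A^2=I$, with a limiting fraction $p$ of positive eigenvalues, and let $B$ be a GUE or GOE matrix with spectrum asymptotic to $[-2,2]$. This is the main example of \cite{FR}. Corollary \ref{cor:limit} applies after conditioning on the eigenvalues of $B$. The system \eqref{eq:sub} reduces to a cubic equation, and the density of real eigenvalues at a bulk point of definite type is
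\[
\kappa=\frac{|\im\omega_1^2|}{\pi|x|},\qquad\text{where}\quad \omega_1=\frac{p}{x-\omega_1}-\frac{1-p}{x+\omega_1}.
\]

Second, if $\mu_A$ and $\mu_B$ are symmetric, then $\xi_{AB}=1/2$ at non-resonant points. So $H$ has $O(\sqrt N\log^{3/2}N)$ real eigenvalues. The Gaussian result of \cite{LL} indicates that the power $\sqrt N$ is the right one. We do not prove a matching lower bound for fixed spectra.

Third, if $A>0$ and $B$ has any signature, all crossings have the same sign. Proposition \ref{prop:flow} below then gives the bound of Theorem \ref{thm:def}(ii) on the whole line under Assumption \ref{assu:main}. This settles the counting function part of the problem raised in \cite{DJ}.

\section{General structure of the proof}\label{sec:structure}

\subsection{The Hermitian pencil}

Put $L(z)=zA^{-1}-\wB$ and $f(z)=\det L(z)$. The zeros of $f$ are the eigenvalues of $H$. For real $x$, let $n(x)$ be the number of negative eigenvalues of $L(x)$.

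\begin{lem}\label{lem:type}
Suppose $0<x<y$ are not eigenvalues of $H$. Then $|n(y)-n(x)|\le\caN([x,y])$. Equality holds unless there are $x_1,x_2\in[x,y]$ and unit vectors $u_1,u_2\in\F^N$ such that
\begin{equation}\label{eq:mixed}
L(x_j)u_j=0\quad(j=1,2),\qquad\langle u_1,\wB u_1\rangle\ge0\ge\langle u_2,\wB u_2\rangle .
\end{equation}
\end{lem}

\begin{proof}
By Rellich's theorem, $L(t)$ has real analytic eigenvalues $\lambda_i(t)$ with analytic unit eigenvectors $u_i(t)\in\F^N$. We have $f=\prod_i\lambda_i$, which gives the inequality. At a zero of $\lambda_i$,
\[
t\lambda_i'(t)=\langle u_i,tA^{-1}u_i\rangle=\langle u_i,\wB u_i\rangle .
\]
If \eqref{eq:mixed} never occurs, all these derivatives are nonzero and have the same sign.
\end{proof}

\subsection{A convex functional}

Let $\bp(d)=(1,d)^\top$. For $\bd\in\C^N$ and a positive definite $2\times2$ matrix $J$, define
\begin{equation}\label{eq:Psi}
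\Psi_\bd(J)=\frac N4\log\det J+\frac12\max_{P\ge0,\ \Tr PJ=1}\ \sum_{k=1}^N\log\big(\bp(d_k)^*P\,\bp(d_k)\big).
\end{equation}
If $\bd$ and $J$ are real, we may restrict to real $P$. If $g^*g=J^{-1}$, the substitution $P=g^*h^*hg$ gives
\begin{equation}\label{eq:Psi2}
\Psi_\bd(J)=-\frac N2\log|\det g|+\max_{\|h\|_{\rm HS}=1}\ \sum_{k}\log\|hg\,\bp(d_k)\| .
\end{equation}
A \emph{geodesic} is a curve $t\mapsto(g^*e^{2tY}g)^{-1}$ with $Y$ Hermitian. Any two real positive definite matrices are joined by a geodesic of real matrices.

\begin{lem}\label{lem:Psi}
\begin{itemize}
\item[(i)] $\Psi_\bd$ is invariant under scaling of $J$. If $c^{-1}J\le J'\le cJ$, then $|\Psi_\bd(J)-\Psi_\bd(J')|\le N\log c$.
\item[(ii)] If $T\in GL_2(\C)$ and $T\bp(d_k)=\bp(d_k')$ for all $k$, then
$\Psi_{\bd'}(J)=\Psi_\bd(T^{-1}JT^{-*})+\frac N2\log|\det T|$.
\item[(iii)] $\Psi_\bd$ is convex along geodesics.
\end{itemize}
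\end{lem}

\begin{proof}
Parts (i) and (ii) follow directly from \eqref{eq:Psi}. For (iii), replace $g$ by $e^{\zeta Y}g$ in \eqref{eq:Psi2}, with $\zeta\in\C$. The right side is a continuous supremum of subharmonic functions of $\zeta$, so it is subharmonic. The left side depends only on $\re\zeta$. Hence it is convex in $\re\zeta$.
\end{proof}

Write $\bb=(b_l)$, $z/\ba=(z/a_k)$ and $\Psi^z=\Psi_{z/\ba}+\Psi_\bb$. The function $\psi_\bd(r)=\Psi_\bd(\diag(1,e^{2r}))$ is convex, and it is $N/2$-Lipschitz by \eqref{eq:Psi}. Lemma \ref{lem:Psi}(ii) with $T=\diag(1,z)$ gives, for $t=\log|z|$,
\begin{equation}\label{eq:Phi}
\inf_{J\text{ diagonal}}\Psi^z(J)=\frac{Nt}2+\inf_{r\in\R}\big[\psi_{1/\ba}(r-t)+\psi_\bb(r)\big]=:\Phi(t).
\end{equation}
It is essential that this depends only on $|z|$. The function $\Phi$ is finite by Proposition \ref{prop:upper} below, since $f\not\equiv0$. It is convex, with $0\le\Phi'\le N$. We define
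\begin{equation}\label{eq:chi}
\chi=N^{-1}\Phi'' .
\end{equation}

We will also use \emph{amplification}: repeat each $a_k$ and $b_l$ exactly $m$ times, and take a Haar unitary of size $mN$. This multiplies $\Psi^z$ and $\Phi$ by $m$, and leaves $\xi_{AB},\nu_{AB},\chi$ unchanged. As $m\to\infty$, the ESD of the amplified $L(x)$ converges almost surely to $\mu^x$; see \cite{Voi} and \cite[Section 5.4]{AGZ}.

\subsection{Sketch of the proof route}

We need three estimates for $D-\wB$, where $D=\diag(d_1,\dots,d_N)$. They are proved in the appendices.

\begin{prop}\label{prop:upper}
For all $\bd\in\C^N$ and all $J>0$,
\[
\E|\det(D-\wB)|^2\le(N+1)^7\exp\big(2\Psi_\bd(J)+2\Psi_\bb(J)\big).
\]
\end{prop}

\begin{lem}\label{lem:lsv}
Let $\bd\in\C^N$ and $\min_{k,l}|d_k-b_l|\ge\delta>0$. Then $\P(\|(D-\wB)^{-1}\|>s)\le C_0N^4/(\delta s)$ for all $s>0$, where $C_0$ is absolute.
\end{lem}

\begin{prop}\label{prop:flow}
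Let $\bd\in\R^N$, with $|d_k|,|b_l|\le N^K$ and $|d_k-b_l|\ge N^{-K}$ for all $k,l$. W.h.p., the number of negative eigenvalues of $D-\wB$ differs from $N(\mu_D\boxplus\mu_{-B})((-\infty,0))$ by at most $C\log^2N$.
\end{prop}

Proposition \ref{prop:flow} controls the signed count. By Lemma \ref{lem:type}, it remains to bound the number of eigenvalues in short intervals where \eqref{eq:mixed} occurs. To $w\in\F^N$ we attach the real Gram matrix
\[
\Gr(w)=\begin{pmatrix}\|w\|^2&\langle w,\wB w\rangle\\ \langle w,\wB w\rangle&\|\wB w\|^2\end{pmatrix}.
\]
Its off-diagonal entry records the sign of a crossing. The argument has three steps.

In Step 1 we show that a kernel vector $u$ of $L(z)$ forces $\Psi^z$, at a point near $\Gr(u)$, to be at most a regularized value of $\log|f(z)|$. In Step 2 we combine this with convexity. If both signs occur in an interval, the same inequality holds at a diagonal matrix, so $\log|f|$ nearly reaches $\Phi$. In Step 3 we use Proposition \ref{prop:upper}, which says that $\log|f|$ hardly exceeds $\Phi$ anywhere. Jensen's formula then bounds the number of nearby zeros by a second difference of $\Phi$. These second differences are summable because $\Phi$ is convex and Lipschitz.

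\section{Approximate kernel vectors}\label{sec:kernel}

For a square matrix $L$ and $\eta>0$, put $\Lambda_\eta(L)=\frac12\log\det(L^*L+\eta^2)$.

\begin{prop}\label{prop:kernel}
Let $R\ge N$ and $\bd\in\F^N$, with $|d_k|\le R^{1/2}$ and $|b_l|\le R$. For each $\gamma>0$ there is $C=C(\gamma)$ such that, for large $N$, the following holds with probability at least $1-R^{-\gamma}$.

Let $z\in\F$ with $R^{-1/2}\le|z|\le R^{1/2}$, and put $L=zD-\wB$. Let $u\in\F^N$ be a unit vector, and let $\eta>0$, $s\ge0$ and $r=2\sqrt N/\eta$ satisfy $s+r\le R$. Then there are $w\in\F^N$ and a real $J>0$ with $\|w-su\|\le r$, $\|J-\Gr(w)\|\le R^{-19}$ and
\begin{equation}\label{eq:kernel}
\Psi_{z\bd}(J)+\Psi_\bb(J)\le\Lambda_\eta(L)+s^2\|Lu\|^2+C\log R .
\end{equation}
\end{prop}

We normalize Lebesgue measure on $\F$ so that $\int e^{-|t|^2}\dd t=1$. Then $\int e^{-\langle w,Qw\rangle}\dd w=(\det Q)^{-\theta}$ for a positive definite $Q$ over $\F$. Put $\epsilon=R^{-10}$. Let $\mathcal J$ be the set of real symmetric matrices with entries in $\epsilon^2\mathbb Z$ and $\epsilon^2\le J\le3R^4$. Its cardinality is polynomial in $R$. The cells
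\[
\mathcal C(J)=\{w\in\F^N:\ 0\le J-\Gr(w)\le3\epsilon^2\},\qquad J\in\mathcal J,
\]
cover the ball $\|w\|\le R$: round the entries of $\Gr(w)+2\epsilon^2I$.

\begin{lem}\label{lem:cell}
Let $\bd\in\F^N$ and $|d_k|,|b_l|\le R$. There is an absolute constant $C_0$ such that, for large $N$ and all $J\in\mathcal J$,
\[
\E\int_{\mathcal C(J)}e^{-\|(D-\wB)w\|^2}\dd w\le R^{C_0}\exp\big(-2\theta\Psi_\bd(J)-2\theta\Psi_\bb(J)\big).
\]
\end{lem}

\begin{proof}
Let $P$ and $Q$ be maximizers in \eqref{eq:Psi} for $\bd$ and $\bb$, with entries in $\F$. Put $q_k=\bp(d_k)^*P\bp(d_k)$ and $q_l'=\bp(b_l)^*Q\bp(b_l)$.

Substitute $w=Uw'$. Then $\Gr(w)=\sum_l|w_l'|^2\bp(b_l)\bp(b_l)^\top$, so the domain of integration becomes deterministic. On it, $\sum_lq_l'|w'_l|^2=\Tr Q\Gr(w)\le1$. Its volume is therefore at most
\begin{equation}\label{eq:vol}
e^{\theta N}\int e^{-\theta N\sum_lq_l'|w_l'|^2}\dd w'=e^{\theta N}(\theta N)^{-\theta N}\prod_l(q_l')^{-\theta}.
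\end{equation}

Now fix $w'$ in this domain and write $\Gr=\Gr(w)$. The $N\times2$ matrix $Z=(Uw',UBw')$ has the law of $V\Gr^{1/2}$, where $V$ is a uniformly distributed isometry $\F^2\to\F^N$. Moreover,
\[
\|(D-\wB)w\|^2=\mathcal Q(Z),\qquad\text{where}\quad \mathcal Q(Z)=\sum_k|d_kZ_{k1}-Z_{k2}|^2 .
\]
Realize $V$ as the polar factor of an $N\times2$ Gaussian matrix $\Gamma$ with density $(\theta N)^{2\theta N}e^{-\theta N\|\Gamma\|_{\rm HS}^2}$. The event $\Xi=\{\|(\Gamma^*\Gamma)^{1/2}-I\|\le R^{-12}\}$ is independent of $V$. The $2\times2$ Wishart density is bounded below within distance $1/N$ of its mean $I$, so $\P(\Xi)\ge R^{-50}$.

Put $W=\Gamma J^{1/2}$. Since $\|J^{1/2}-\Gr^{1/2}\|\le2\epsilon$ and $\|J^{1/2}\|\le2R^2$, on $\Xi$ we have $\|W-V\Gr^{1/2}\|\le4R^{-10}$. Thus, on $\Xi$,
\[
|\mathcal Q(W)-\mathcal Q(V\Gr^{1/2})|\le1,\qquad \|\Gamma\|_{\rm HS}^2=2+O(R^{-12}),\qquad\Tr WP^\top W^*=1+O(R^{-12}).
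\]
The last relation uses $\Tr P^\top J=1$, which holds because $J$ is real. It follows that
\begin{align*}
\P(\Xi)\,\E e^{-\mathcal Q(Z)}
&\le C\,\E\exp\Big(-\mathcal Q(W)+\theta N(\|\Gamma\|_{\rm HS}^2-2)-\theta N(\Tr WP^\top W^*-1)\Big)\\
&=Ce^{-\theta N}(\theta N)^{2\theta N}(\det J)^{-\theta N}\prod_k\det(\theta NP+\mathbf n_k\mathbf n_k^*)^{-\theta}.
\end{align*}
Here $\mathbf n_k=(\bar d_k,-1)^\top$, and we integrated over the rows of $W$. We have
\[
\det(\theta NP+\mathbf n_k\mathbf n_k^*)=(\theta N)^2\det P+\theta Nq_k\ge\theta Nq_k .
\]
Multiplying by \eqref{eq:vol}, the factors $e^{\pm\theta N}$ and the powers of $\theta N$ cancel. We are left with $CR^{50}(\det J)^{-\theta N}\prod_k(q_kq_k')^{-\theta}$, which is the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kernel}]
Take a net of relative mesh $R^{-40}$ in the range of $z$. By Lemma \ref{lem:cell}, Markov's inequality and a union bound, with probability at least $1-R^{-\gamma}$ we have
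\begin{equation}\label{eq:cells}
\int_{\mathcal C(J)}e^{-\|Lw\|^2}\dd w\le R^C\exp\big(-2\theta\Psi_{z\bd}(J)-2\theta\Psi_\bb(J)\big)
\end{equation}
for all $J\in\mathcal J$ and all $z$ in the net. Moving $z$ to a nearest net point changes $\|Lw\|^2$ by at most $1$ on $\mathcal C(J)$. It also changes $\Psi_{z\bd}(J)$ by at most $1$, by Lemma \ref{lem:Psi}(i) and (ii). So \eqref{eq:cells} holds for all $z$.

Under the Gaussian measure proportional to $e^{-\|Lw\|^2-\eta^2\|w\|^2}$, the mean of $\|w\|^2$ is at most $N/\eta^2$. Hence the ball $\|w\|\le r$ has probability at least $3/4$. Using the symmetry $w\mapsto-w$ to remove the cross term, we get
\[
\int_{\|w-su\|\le r}e^{-\|Lw\|^2}\dd w\ge e^{-s^2\|Lu\|^2}\int_{\|w\|\le r}e^{-\|Lw\|^2}\dd w\ge\frac34e^{-s^2\|Lu\|^2-2\theta\Lambda_\eta(L)} .
\]
Some cell meeting the ball on the left carries at least a fraction $|\mathcal J|^{-1}$ of this integral. Comparing with \eqref{eq:cells} gives \eqref{eq:kernel}.
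\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:nonreal}}\label{sec:count}

Throughout this section Assumption \ref{assu:main} holds. All eigenvalues of $H$ then satisfy $N^{-2K}\le|z|\le N^{2K}$. Let $\Omega=\{N^{-3K}\le|z|\le N^{3K}\}$ and $F(\tau)=f(e^\tau)$.

\subsection{Points where the determinant is large}

By Proposition \ref{prop:upper} and \eqref{eq:Phi}, $\E|F(\tau)|^2\le(N+1)^7e^{2\Phi(\re\tau)}$. Integrate $|F|^2e^{-2\Phi}$ over a rectangle and apply Markov's inequality. Then use the submean inequality on discs of radius $1/N$, where $\Phi$ varies by at most $1$. This gives, w.h.p.,
\begin{equation}\label{eq:unif}
\log|f(z)|\le\Phi(\log|z|)+C\log N\qquad\text{for all }z\in\Omega .
\end{equation}
Call $\tau\in\C$ a \emph{contact point} if $\log|F(\tau)|\ge\Phi(\re\tau)-C_*\log N$. The constant $C_*$ is fixed by the next lemma.

\begin{lem}\label{lem:contact}
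For a suitable $C_*$, the following hold w.h.p.
\begin{itemize}
\item[(i)] If \eqref{eq:mixed} holds for some $x_1,x_2>0$, there is a real contact point within $1/N$ of the segment between $\log x_1$ and $\log x_2$.
\item[(ii)] If $U$ is unitary and $e^\tau$ is a non-real eigenvalue, there is a contact point within $1/N$ of $\tau$.
\end{itemize}
\end{lem}

\begin{proof}
There are at most $N^2$ resonant points $a_kb_l$. So we can choose a grid $\caG\subset\F$ of polynomial cardinality with two properties. Each $z\in\Omega\cap\F$ is within $N^{-K-4}|z|$ of a grid point, which is real if $z$ is real. Each grid point $z$ satisfies $|z/a_k-b_l|\ge N^{-2K-7}$ for all $k,l$.

By Lemma \ref{lem:lsv}, w.h.p. $\|L(z)^{-1}\|\le N^{K_1}$ on $\caG$. Put $\eta=N^{-K_1-1}$ and $\Lambda(z)=\Lambda_\eta(L(z))$. Then $\Lambda\le\log|f|+1$ on $\caG$.

The function $e^{2\Lambda}$ is a polynomial of degree at most $2N$ in $\re z$ and in $\im z$. Consider a square centred at $z$ with side $|z|/(2N)$, or a real segment of that length if $z$ is real. By Markov's inequality for polynomials, the partial derivatives of $e^{2\Lambda}$ there are at most $16N^3/|z|$ times its maximum. Hence the maximum is at most twice the maximum over the grid points in that set. Since $\Phi$ is $N$-Lipschitz, it therefore suffices to prove
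\begin{equation}\label{eq:goal}
\Phi(\log|z|)\le\Lambda(z)+C\log N
\end{equation}
for some $z$ between $x_1$ and $x_2$ in case (i), and for $z=e^\tau$ in case (ii).

We apply Proposition \ref{prop:kernel} with $\bd=1/\ba$ and $R$ a sufficiently large power of $N$. Let $L(z)u=0$ with $\|u\|=1$, and take $s=N^{4K+2}r$. We obtain a real $J$ with
\begin{equation}\label{eq:J}
\Psi^z(J)\le\Lambda(z)+C\log N,\qquad s^{-2}J=\Gr(u)+O(N^{-2K-2}).
\end{equation}
The diagonal entries of $\Gr(u)$ are $1$ and $\|\wB u\|^2\ge N^{-2K}$. If $J_{12}\langle u,\wB u\rangle\le0$, then \eqref{eq:J} gives $|J_{12}|\le N^{-1}\sqrt{J_{11}J_{22}}$. In that case, by Lemma \ref{lem:Psi}(i), replacing $J$ by its diagonal part changes $\Psi^z$ by $O(1)$.

In case (ii), the identity $z\langle u,A^{-1}u\rangle=\langle u,\wB u\rangle$ with $z\notin\R$ forces $\langle u,\wB u\rangle=0$. So we may take $J$ diagonal, and \eqref{eq:goal} follows.

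In case (i), let $O_\pm$ be the set of $x$ in the segment between $x_1$ and $x_2$ for which
\[
\Psi^x(J)<\Lambda(x)+C'\log N\quad\text{for some real $J>0$ with }\pm J_{12}\ge0 .
\]
Both sets are relatively open. For large $C'$, the preceding argument gives $x_1\in O_+$ and $x_2\in O_-$. Proposition \ref{prop:kernel} with $s=0$ shows that $O_+\cup O_-$ is the whole segment. By connectedness there is $x\in O_+\cap O_-$. The real geodesic between the two corresponding matrices passes through a diagonal matrix. By convexity, $\Psi^x<\Lambda(x)+C'\log N$ there as well, which proves \eqref{eq:goal}.
\end{proof}

Let $\tau_0$ be a contact point, $t=\re\tau_0$ with $|t|\le2K\log N+1$, and $0<\delta\le2$. Apply Jensen's formula on the circle of radius $4\delta$ about $\tau_0$. By \eqref{eq:unif} and the convexity of $\Phi$,
\begin{align}
\#\{\text{zeros of $F$ in }|\tau-\tau_0|\le2\delta\}
&\le\frac1{\log2}\Big(\frac{\Phi(t+4\delta)+\Phi(t-4\delta)}2-\Phi(t)\Big)+C\log N\notag\\
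&\le3N\delta\,\chi([t-4\delta,t+4\delta])+C\log N.\label{eq:jensen}
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:nonreal}]
We may assume $\phi\le1/2$. Put $\delta=2\max(\phi,N^{-1/2}\log N)$. In the coordinate $\tau=\log z$, cover the part of the sector with $|\re\tau|\le2K\log N$ by a row of $O(\delta^{-1}\log N)$ squares of side $\delta/2$. If a square contains a non-real eigenvalue, Lemma \ref{lem:contact}(ii) and \eqref{eq:jensen} bound the number of eigenvalues in it. The intervals appearing in \eqref{eq:jensen} have bounded overlap. The total is therefore at most $C(N\delta+\delta^{-1}\log^2N)$.
\end{proof}

\subsection{Counting the real eigenvalues}

Write $\chi_{x,\delta}=\chi([\log x-6\delta,\log x+6\delta])$. Lemmas \ref{lem:type} and \ref{lem:contact}(i), together with \eqref{eq:jensen}, give the following statement w.h.p. For all $0<x<y$ that are not eigenvalues, and all $\delta\in[N^{-1},2]$ with $\log(y/x)\le\delta$,
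\begin{equation}\label{eq:window}
0\le\caN([x,y])-|n(y)-n(x)|\le3N\delta\chi_{x,\delta}+C\log N .
\end{equation}

We now derive the deterministic version of \eqref{eq:window}. Fix $N$, $\delta\in(0,2]$, and non-resonant $0<x<y$ with $\log(y/x)\le\delta$. Amplify $m$ times and let $m\to\infty$. At each non-resonant $t$ we have $n(t)/(mN)\to\xi_{AB}(t)$. The inequality in Lemma \ref{lem:type}, applied to any partition of $[x,y]$, yields
\[
\nu_{AB}([x,y])\le\liminf_{m\to\infty}\frac{\caN([x,y])}{mN}.
\]
The same argument on both half-lines shows that $\nu_{AB}$ has mass at most $1$ and is supported in $N^{-2K}\le|x|\le N^{2K}$. Applying \eqref{eq:window} to the amplified model, we conclude that
\begin{equation}\label{eq:free}
0\le\nu_{AB}([x,y])-|\xi_{AB}(y)-\xi_{AB}(x)|\le3\delta\chi_{x,\delta}.
\end{equation}
The mass bound extends to $\nu_{\alpha\beta}$, by approximating with ESDs and using lower semicontinuity of the variation.

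\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:flow} and a union bound, w.h.p. $|n(x)-N\xi_{AB}(x)|\le C\log^2N$ at all real points of $\caG$. Combine this with \eqref{eq:window} and \eqref{eq:free}. For grid points $0<x<y$ with $\log(y/x)\le\delta$ and $\delta\in[N^{-1},2]$, we get
\begin{equation}\label{eq:grid}
|\caN([x,y])-N\nu_{AB}([x,y])|\le3N\delta\chi_{x,\delta}+C\log^2N .
\end{equation}
Both $\caN$ and $\nu_{AB}$ vanish outside $N^{-2K}\le|x|\le N^{2K}$, so we only need intervals within the range of the grid. Such an interval $I$ lies between two grid intervals, which in turn lie between $I_-$ and $I_+$; the inner one may be empty. Using \eqref{eq:grid} with $2\delta$ proves (ii).

For (i), divide a grid interval into $O(\delta^{-1}\log N)$ grid intervals. Choose their logarithmic lengths in $[\delta/2,\delta]$, except that the last one may be shorter. The windows defining $\chi_{x,\delta}$ have bounded overlap, so the errors in \eqref{eq:grid} sum to at most $C(N\delta+\delta^{-1}\log^3N)$. Take $\delta=N^{-1/2}\log^{3/2}N$. The negative half-line is handled by replacing $A$ with $-A$.
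\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:limit}]
Exclude the countably many points that are resonant for $(\mu_\alpha,\mu_\beta)$ or for some $N$. At all other nonzero points, $\xi_{AB}\to\xi_{\alpha\beta}$. For such points $0<x<y$, lower semicontinuity of the variation gives $\liminf\nu_{AB}([x,y])\ge\nu_{\alpha\beta}([x,y])$. Summing \eqref{eq:free} over a fixed partition as above gives $\limsup\nu_{AB}([x,y])\le\nu_{\alpha\beta}([x,y])+C\delta$ for every small $\delta$. The negative half-line is the same, so $\nu_{AB}\to\nu_{\alpha\beta}$ vaguely. Theorem \ref{thm:main}(i) and the Borel--Cantelli lemma finish the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:def}}\label{sec:def}

Write $D=x_0A^{-1}$, $L=L(x_0)$ and $\Psi=\Psi^{x_0}$. Let $\mu_1$ be the limit of $\mu_D$, and let $\mu_2=\mu_\beta$. We first locate the minimum of $\Psi$. With the notation of \eqref{eq:v}, put
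\[
\sigma^2=\frac{y_1y_2|\omega_1-\omega_2|^2}{(y_1+y_2)^2},\qquad J_0=\begin{pmatrix}1&v\\v&v^2+\sigma^2\end{pmatrix}.
\]

\begin{lem}\label{lem:min}
Let $g=J_0^{-1/2}$ and $J_t=(ge^{2tY}g)^{-1}$, where $Y$ is real symmetric with eigenvalues $\pm1$. For every small $t_0>0$ there is $c>0$ such that, for large $N$,
\[
\Psi(J_t)\ge\Psi(J_0)+cN\qquad\text{for all such $Y$ and all }t\ge t_0 .
\]
\end{lem}

\begin{proof}
Define real positive definite matrices $P_1,P_2$ by
\[
\bp(d)^\top P_j\,\bp(d)=q_j(d):=\frac{(y_1+y_2)|d-\omega_j|^2}{y_j|\omega_1-\omega_2|^2},\qquad d\in\R .
\]
The imaginary part of \eqref{eq:sub} shows that $q_j^{-1}\mu_j$ is a probability measure. Equation \eqref{eq:sub} itself then shows that its mean is $v$, and the identity $\int q_j\,q_j^{-1}\dd\mu_j=1$ shows that its variance is $\sigma^2$. Direct expansion gives $q_1(d)+q_2(d)=1+(d-v)^2/\sigma^2$. In matrix form,
\begin{equation}\label{eq:moments}
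\int\frac{\bp\bp^\top}{q_j}\dd\mu_j=J_0,\qquad \Tr P_jJ_0=1,\qquad P_1+P_2=J_0^{-1}.
\end{equation}
Put $h_j=(J_0^{1/2}P_jJ_0^{1/2})^{1/2}$ and $\mathbf s=g\bp(d)$. Then $\|h_j\|_{\rm HS}=1$, $h_1^2+h_2^2=I$, and $\int\mathbf s\mathbf s^\top\|h_j\mathbf s\|^{-2}\dd\mu_j=I$. Consider
\[
\ell_Y(t)=\frac12\log\det J_0+\sum_{j=1}^2\int\log\|h_je^{tY}\mathbf s\|\dd\mu_j .
\]
By \eqref{eq:Psi2} and weak convergence, $\Psi(J_{t_0})/N\ge\ell_Y(t_0)-o(1)$ uniformly in $Y$. For $P\ge0$ with $\Tr PJ_0=1$, Jensen's inequality and \eqref{eq:moments} give
\[
\int\log\frac{\bp^\top P\bp}{q_1}\dd\mu_D\le\log\Tr\Big(P\int\frac{\bp\bp^\top}{q_1}\dd\mu_D\Big)=o(1),
\]
uniformly in $P$. The same holds for $B$. Thus $\Psi(J_0)/N\le\ell_Y(0)+o(1)$.

Next, $\ell_Y'(0)=\sum_j\Tr h_j^2Y=0$. Since $\int\|h_jY\mathbf s\|^2\|h_j\mathbf s\|^{-2}\dd\mu_j=1$, we also have
\[
\ell_Y''(0)=2\sum_j\int\frac{\|h_j\mathbf s\|^2\|h_jY\mathbf s\|^2-\langle h_j\mathbf s,h_jY\mathbf s\rangle^2}{\|h_j\mathbf s\|^4}\dd\mu_j .
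\]
The integrand vanishes only when $\mathbf s$ is an eigenvector of $Y$, which happens for at most two values of $d$. Hence $\ell_Y''(0)>0$, uniformly in $Y$ by compactness. This proves the claim at $t=t_0$. Convexity extends it to $t\ge t_0$.
\end{proof}

\begin{lem}\label{lem:velocity}
For every $\epsilon>0$ there is $C_\epsilon$ such that, w.h.p.,
\[
\big|\langle u,Du\rangle-v\|u\|^2\big|\le\epsilon\|u\|^2+C_\epsilon\|Lu\|^2\qquad\text{for all }u\in\C^N .
\]
\end{lem}

\begin{proof}
Take $t_0$ small and $c$ as in Lemma \ref{lem:min}. Apply Proposition \ref{prop:upper} to $D+\ii\eta$ at $J_0$. Then use Lemma \ref{lem:Psi}(i) and (ii) with $T=\left(\begin{smallmatrix}1&0\\ \ii\eta&1\end{smallmatrix}\right)$. For a sufficiently small constant $\eta$ we get, w.h.p.,
\[
\Lambda_\eta(L)=\log|\det(L+\ii\eta)|\le\Psi(J_0)+cN/4 .
\]
Let $r=2\sqrt N/\eta$ and $s=r/t_0$, and choose a constant $\delta_0\in(0,t_0)$ with $s^2\delta_0^2\le cN/4$. Let $u\in\F^N$ be a unit vector with $\|Lu\|\le\delta_0$. Proposition \ref{prop:kernel}, with $R=N^2$, gives a real $J$ such that
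\[
\Psi(J)<\Psi(J_0)+cN,\qquad s^{-2}J=\Gr(u)+O(t_0).
\]
Every real $J>0$ is a multiple of some $J_t$ with $t\ge0$, and Lemma \ref{lem:min} forces $t<t_0$. Thus $J_{12}/J_{11}=v+O(t_0)$. Since $D=\wB+L$, it follows that $\langle u,Du\rangle=v+O(t_0)$.

For small $t_0$ this proves the inequality when $\|Lu\|\le\delta_0\|u\|$. For the other $u\in\F^N$ it holds once $C_\epsilon$ is large. The inequality is a pair of operator inequalities, so it extends from $\F^N$ to $\C^N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:def}]
Write $L(x_0(1+\tau))=L+\tau D$ and let $\epsilon\le|v|/4$. By Lemma \ref{lem:velocity} there is $\delta_\epsilon>0$ such that, w.h.p.,
\begin{equation}\label{eq:slope}
|\tau|\le\delta_\epsilon,\quad\|u\|=1,\quad\|(L+\tau D)u\|\le\delta_\epsilon\quad\Longrightarrow\quad|\langle u,Du\rangle-v|\le2\epsilon .
\end{equation}
If $(L+\tau D)u=0$, then $\im\tau\cdot\langle u,Du\rangle=0$. So \eqref{eq:slope} proves (i). It also shows that all crossings near $x_0$ have the same sign. Then (ii) follows from Lemma \ref{lem:type} and Proposition \ref{prop:flow}, after replacing $A$ with $-A$ if $x_0<0$.

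For real $\tau$, let $\lambda_i(\tau)$ be the analytic eigenvalue branches of $L+\tau D$. Their slopes are bounded by $\|D\|$. By \eqref{eq:slope}, they are within $2\epsilon$ of $v$ whenever $|\tau|,|\lambda_i(\tau)|\le\delta_\epsilon$. Choose $\delta'>0$ small compared with $\delta_\epsilon$. Consider a branch that vanishes in $[-\delta',\delta']$, or satisfies $|\lambda_i(0)|\le|v|\delta'/2$. It stays below $\delta_\epsilon$ in absolute value on this interval. It therefore has exactly one zero $\tau_i$ there, the zero is simple, and
\begin{equation}\label{eq:match}
|\lambda_i(0)+v\tau_i|\le2\epsilon|\tau_i| .
\end{equation}
The numbers $x_0(1+\tau_i)$ are exactly the eigenvalues of $H$ near $x_0$. Since $\epsilon$ is arbitrary, this proves (iii).

Statement (iv) concerns only the limits, so we may take $U$ unitary and choose $A,B$ satisfying Assumption \ref{assu:main} as well. Let $\tau_0>0$ be small. By \eqref{eq:match}, the number of $\tau_i$ in $(0,\tau_0]$ lies between the numbers of eigenvalues of $L$ in two intervals adjacent to $0$, of lengths $(|v|\pm2\epsilon)\tau_0$. The same holds for $[-\tau_0,0)$. Let $N\to\infty$ using Corollary \ref{cor:limit}, then $\tau_0\to0$, and finally $\epsilon\to0$. The derivative of $\nu_{\alpha\beta}$ at $x_0$ is $\rho|v|/|x_0|=\kappa$.
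\end{proof}

\appendix

\section{Proofs of Proposition \ref{prop:upper} and Lemma \ref{lem:lsv}}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Normalize $\det J=1$. Put $\mathbf s_k=J^{-1/2}\bp(d_k)$ and $\mathbf t_l=J^{-1/2}\bp(b_l)$. For $\mathbf s=(s_1,s_2)^\top$ let $\mathbf s^\perp=(-\bar s_2,\bar s_1)^\top$. Then $\langle\mathbf s_k^\perp,\mathbf t_l\rangle=\det(\mathbf s_k,\mathbf t_l)=b_l-d_k$. In $\bigwedge^N(\C^2\otimes\C^N)$ define
\[
X=\bigwedge_k(\mathbf s_k^\perp\otimes e_k),\qquad X'=\bigwedge_l(\mathbf t_l\otimes e_l).
\]
With $U$ acting on the factor $\C^N$, we have $\langle X,UX'\rangle=\det(UB-DU)$. This has the same modulus as $\det(D-\wB)$.

We use skew Howe duality \cite{Howe}. The algebra $\bigwedge(\C^2\otimes\C^N)$ is a direct sum of tensor products of irreducible modules for the pair $(\mathfrak{gl}_2,U(N))$. It is also such a sum for the pair $(\mathfrak{sl}_2\oplus\mathfrak{sl}_2,O(N))$. In each decomposition, every irreducible module of either member occurs in at most one summand. In the second pair, the first $\mathfrak{sl}_2$ acts on $\C^2$. The second is generated by exterior multiplication by $\sum_k(e_1\otimes e_k)\wedge(e_2\otimes e_k)$ and by its adjoint $\iota$, and its weight is the degree minus $N$.

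Each monomial of $X$ or $X'$ contains every index $k$ exactly once, so $\iota X=\iota X'=0$. Thus, for either group, $X$ and $X'$ lie in a subspace
\[
\bigoplus_{0\le j\le N/2}V_j\otimes W_j .
\]
Here $V_j$ is the $\mathfrak{gl}_2$-module of highest weight $(N-j,j)$, and the $W_j$ are inequivalent irreducible representations of the group. For $U(N)$ the subspace is all of $\bigwedge^N$, and for $O(N)$ it is the kernel of $\iota$ in $\bigwedge^N$. Schur orthogonality and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:schur}
\E|\langle X,UX'\rangle|^2\le\sum_j\frac{\|X_j\|^2\|X_j'\|^2}{\dim W_j},
\end{equation}
where $X_j,X_j'$ are the components in the $j$th summand.

Put $c_j=\binom Nj$. The weight space of $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ with weight $(n_1-n_2,n_1+n_2-N)$ has dimension $c_{n_1}c_{n_2}$. For $O(N)$, $\dim W_j$ is the multiplicity of the highest weight $(N-2j,0)$. Hence
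\[
\dim W_j=c_j^2-c_{j-1}^2-c_{j-1}c_{j+1}+c_{j-2}c_j
=\frac{c_j^2(N+1)(N+2)(N-2j+1)}{(j+1)(N-j+1)^2(N-j+2)}\ge\frac{c_j^2}{(N+1)^2}.
\]
For $U(N)$ the space $W_j$ contains the orthogonal one, so the bound holds there too.

If $P\ge0$ and $\Tr P=1$, then
\[
\Big\langle X,\textstyle\bigwedge^N(P\otimes I)X\Big\rangle=\prod_k\langle\mathbf s_k^\perp,P\mathbf s_k^\perp\rangle\le e^{2\Psi_\bd(J)},
\]
because $\mathbf s\mapsto\mathbf s^\perp$ is antiunitary. Average over the $U(2)$-conjugates of $P=\diag(1-j/N,j/N)$. By Schur's lemma, the average acts on $V_j$ as the scalar
\[
\frac{\Tr_{V_j}P}{\dim V_j}\ge\frac{(1-j/N)^{N-j}(j/N)^j}{N+1}\ge\frac1{(N+1)^2c_j},
\]
and it is nonnegative on the other summands. Hence $\|X_j\|^2\le(N+1)^2c_je^{2\Psi_\bd(J)}$. The same bound holds for $X'_j$ with $\Psi_\bb$. Inserting these bounds in \eqref{eq:schur} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lsv}]
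The determinant of $D-\wB$ is real analytic in $U$ and nonzero when $U$ is diagonal. Every component of the group contains a diagonal matrix, so $G=(U^*DU-B)^{-1}$ exists almost surely.

Let $S=E_{lm}-E_{ml}$ with $l\ne m$, where $E_{lm}$ is a matrix unit. In the unitary case allow also $S=\ii(E_{lm}+E_{ml})$. Along the circle $Ue^{\vartheta S}$, only a $2\times2$ block of $e^{\vartheta S}Be^{-\vartheta S}$ changes. So the determinant is a trigonometric polynomial $p(\vartheta)$ of degree at most $4$. Factoring it gives $|p'/p|\le4+\sum_{j\le8}|e^{\ii\vartheta}-\zeta_j|^{-1}$. Thus $|p'/p|>t$ on a fraction at most $C/t$ of the circle. Since $p'(0)/p(0)=-\Tr S[B,G]$, invariance of the Haar measure gives
\[
\P(|\Tr S[B,G]|>t)\le C/t .
\]
The matrix $[B,G]$ has zero diagonal. In the orthogonal case it is also antisymmetric, because $G^\top=G$. In both cases these traces therefore control all its entries, and $\P(\|[B,G]\|>Nt)\le CN^2/t$.

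Finally, $D(UG)-(UG)B=U(I+[B,G])$. The $(k,l)$ entry of the left side is $(d_k-b_l)(UG)_{kl}$. Hence $\|G\|\le N\delta^{-1}(1+\|[B,G]\|)$, and the lemma follows.
\end{proof}

\section{Proof of Proposition \ref{prop:flow}}

Let $L=D-\wB$ and $\mu=\mu_D\boxplus\mu_{-B}$. For $E\in\R$ put
\[
\varphi(E)=\inf_{J>0\text{ real}}\big[\Psi_{\bd-E}(J)+\Psi_\bb(J)\big].
\]

\noindent{\bf Step 1: the determinant.} Fix $K'$. If $|E|\le N^{K'}$ and $|d_k-E-b_l|\ge N^{-K'}$ for all $k,l$, then w.h.p.
\begin{equation}\label{eq:det}
\big|\log|\det(L-E)|-\varphi(E)\big|\le C\log N,
\end{equation}
with $C$ also depending on $K'$. The upper bound follows from Proposition \ref{prop:upper} and Markov's inequality. For the lower bound, Lemma \ref{lem:lsv} gives $\|(L-E)^{-1}\|\le N^{K_1}$ w.h.p. With $\eta=N^{-K_1-1}$ we then have $\Lambda_\eta(L-E)\le\log|\det(L-E)|+1$. Now apply Proposition \ref{prop:kernel} with $s=0$.

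\medskip
\noindent{\bf Step 2: identification of $\varphi$.} Amplify $m$ times and let $m\to\infty$. For each $E\notin\{d_k-b_l\}$, \eqref{eq:det} and the Borel--Cantelli lemma show that $m^{-1}\log|\det(L-E)|\to\varphi(E)$ almost surely. The ESDs converge to $\mu$ and have uniformly bounded supports. So their logarithmic potentials converge in $L^1_{\rm loc}(\R)$. By Fubini's theorem,
\[
\varphi(E)=N\int\log|\lambda-E|\dd\mu(\lambda)\qquad\text{for almost every }E.
\]

\noindent{\bf Step 3: from potentials to counting.} For $\im z>0$ put
\[
h(z)=N\int\log(\lambda-z)\dd(\mu_L-\mu)(\lambda).
\]
The two measures have equal mass, so $h$ belongs to the Hardy space $H^2$ of the upper half-plane. Hence
\begin{equation}\label{eq:schwarz}
h(z)=\frac1{\pi\ii}\int_\R\frac{\re h(E)}{E-z}\dd E .
\end{equation}
By Lemma \ref{lem:lsv}, there is $\eta=N^{-K_2}$ such that w.h.p. $L$ has no eigenvalue in $[-N^3\eta,N^3\eta]$. Let $T=N^{K+2}$. For $|E|\ge T$ we have $|\re h(E)|\le8N^{K+1}/|E|$. On $[-T,T]$, the $L^2$ norm of $\re h$ is at most $NT$.

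By Steps 1 and 2, Fubini's theorem and Markov's inequality, we can choose $C$ so that w.h.p.
\[
\big|\{E\in[-T,T]:|\re h(E)|>C\log N\}\big|\le(\eta/NT)^2 .
\]
For $z=\ii y$ with $y\ge\eta$, this exceptional set contributes $O(1)$ to \eqref{eq:schwarz}, by the Cauchy--Schwarz inequality. The set $|E|\ge T$ also contributes $O(1)$. Therefore
\begin{equation}\label{eq:h}
|h(\ii y)|\le C\log^2N\qquad\text{for all }y\ge\eta .
\end{equation}

Take $y=N\eta$. The difference $\re h(2\ii y)-\re h(\ii y)$ is the integral of $\frac12\log\frac{\lambda^2+4y^2}{\lambda^2+y^2}$ against $N(\mu_L-\mu)$. This function is nonnegative, is at least $1/3$ on $[-y,y]$, and has integral $O(1)$ against $N\mu_L$. Thus \eqref{eq:h} gives $N\mu([-y,y])\le C\log^2N$. Finally,
\[
\big|-\pi^{-1}\im\log(\lambda-\ii\eta)-\mathbf 1_{\lambda<0}\big|\le\min(1,\eta/|\lambda|).
\]
So $-\pi^{-1}\im h(\ii\eta)$ equals $N(\mu_L-\mu)((-\infty,0))$ up to $C\log^2N$. Another use of \eqref{eq:h} completes the proof.\qed

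\end{document}
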